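\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Consistent mimetic C-grid schemes]{Consistent stationarity preserving C-grid schemes on arbitrary polygonal grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C-grid schemes of TRiSK type for the rotating shallow water equations need no linear solves, keep geostrophic states stationary, and can conserve both energy and potential enstrophy. On general grids their truncation error does not tend to zero, and the known repairs give up some of these properties. It has been an open problem whether this loss is necessary.

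It is shown that it is not. On every quasi-uniform polygonal grid of a closed surface there is a scheme of any prescribed order with all of these properties, a stencil of bounded size, one unknown per cell and one per edge. It converges to smooth subcritical solutions of the nonlinear equations.

The velocity unknown of this scheme is a weighted circulation. For the classical unknown, the circulation along a dual edge, a consistent Coriolis operator on Voronoi grids is given in closed form, but consistency of the complete nonlinear scheme is shown to be impossible on some of these grids. The constructions use corrections that contain the discrete divergence as a factor.
\end{abstract}

\maketitle

\section{Introduction}

Numerical methods for the atmosphere and the ocean are usually developed first for the rotating shallow water equations
\begin{align}
 \del_t \rho + \operatorname{div}(\rho \mathbf v) &= 0, \label{eq:sw1}\\
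 \del_t \mathbf v + (f + \operatorname{curl}\mathbf v)\,\mathbf v^\perp + \nabla\Big(\tfrac12|\mathbf v|^2 + g(\rho-\bar\rho)\Big) &= 0. \label{eq:sw2}
\end{align}
Here $\rho$ is the depth, $\bar\rho>0$ the depth of the fluid at rest, $\mathbf v$ the velocity, $f$ the Coriolis parameter and $g$ the gravity. Large-scale flow is close to geostrophic balance. A scheme should therefore keep the geostrophic states of the linearized equations stationary. It should also conserve mass, circulation, energy and potential enstrophy.

On square grids this was achieved in \cite{AL}. The TRiSK scheme \cite{TRSK,RTKS} extends the approach to Voronoi grids, and schemes of this type are used in the models MPAS and DYNAMICO. Non-orthogonal grids are treated in \cite{TC12}. Simultaneous conservation of energy and potential enstrophy on polygonal grids is obtained in \cite{ER}.

On general grids these schemes are inconsistent \cite{TCD,Pei}. The Coriolis term, the divergence and the gradient of the kinetic energy can all have truncation errors of order one. Whether this can be repaired is asked in \cite{TC15}. The problem of doing so on arbitrary grids, without losing any of the other properties, is stated in \cite{EB}. The recent model \cite{SGP} has high-order tracer transport, but still uses TRiSK for the dynamics.

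The existing remedies each give something up. The scheme of \cite{Pei} is of first order in the maximum norm, but loses stationarity of the geostrophic states and conservation of energy. Compatible finite elements \cite{MC,TC15} are consistent and have the desired structure, but require global linear solves in every step. The schemes in \cite{TN,HV} need structured grids, and the one in \cite{RLD} needs quadrilateral elements with many unknowns each.

This paper solves the problem, and at any order of accuracy (Theorem \ref{thm:main}). The starting point is the theory of stationarity preserving schemes for linear systems on Cartesian grids in \cite{Bar}. There, stationary states and conserved vorticities are identified as the right and left kernels of one matrix of Laurent polynomials. A term can be added to a scheme without destroying its stationary states if it contains the discrete divergence as a factor. In \cite{Bar} such terms provide numerical diffusion. Here they are antisymmetrized and used to cancel truncation errors. Division of Laurent polynomials is replaced by a division lemma that holds on unstructured grids.

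Section \ref{sec:stat} describes the class of schemes and states the main result. Section \ref{sec:classical} examines the classical unknowns. It gives a consistent Coriolis operator on Voronoi grids, and two obstructions which show that the velocity unknown has to be modified if more is wanted. Section \ref{sec:constr} constructs the schemes of arbitrary order, and section \ref{sec:conv} proves their convergence. Time is kept continuous throughout.

\section{Stationary states}\label{sec:stat}

\subsection{Continuous case}

Let $\mathcal M$ be a closed, connected, oriented Riemannian surface, for instance the sphere, and let $f$ and $\bar\rho$ be smooth. Functions and $2$-forms are identified by means of the area element. With $u$ the $1$-form associated to $\mathbf v$, set
\begin{align*}
 w = \rho\,{\star u}, \qquad \mathsf q = \frac{\dd u + f}{\rho}, \qquad \mathsf B = \tfrac12|u|^2 + g(\rho-\bar\rho).
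\end{align*}
These are the mass flux, the potential vorticity and the Bernoulli function. Equations \eqref{eq:sw1}--\eqref{eq:sw2} become
\begin{align}
 \del_t\rho = -\dd w, \qquad \del_t u = -\mathsf q\,w - \dd\mathsf B. \label{eq:forms}
\end{align}
For constant $f$ and $\bar\rho$ put $\bar q = f/\bar\rho$. The linearization about the state of rest has the stationary \emph{geostrophic states}
\begin{align}
 \bar\rho\,{\star u} = \dd\psi, \qquad g\rho' = -\bar q\,\psi, \label{eq:geo}
\end{align}
where $\rho'$ is the perturbation of the depth and $\psi$ is any function. Their counterpart in the left kernel is the constant of motion $\dd u - \bar q\rho'$.

\subsection{Discrete case}

\begin{definition}[Notation]\label{def:not}
\begin{enumerate}[i)]
\item A \emph{grid} of size $h$ is a regular cell decomposition of $\mathcal M$ into cells $i$, oriented piecewise smooth edges $e$ and vertices $v$, the latter located at $x_v$. Every cell has diameter at most $h$, area $|i|\ge h^2/C_0$ and at most $C_0$ edges, each of length at most $C_0h$. The constant $C_0$ is fixed. Edges may be arbitrarily short.
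\item The sampling map $S$ takes a function to its vertex values, a $1$-form to its edge integrals and a $2$-form to its cell integrals. The incidence matrices $D_0$ (vertices to edges) and $D_1$ (edges to cells) satisfy $D_kS = S\dd$ and $D_1D_0=0$. The Euclidean pairing of grid functions is $\la\cdot,\cdot\ra$.
\item A grid function has \emph{degree} $k$ if it represents integrals over $k$-dimensional sets. Its norms are
\[ |c|_\infty = h^{-k}\max|c|, \qquad \|c\|^2 = h^{2-2k}\sum c^2 , \]
so that $\|c\|\le C|c|_\infty$ and $|c|_\infty\le h^{-1}\|c\|$. For grid functions and forms, $O(h^s)$ refers to $|\cdot|_\infty$ and to the supremum norm. For single numbers it has its usual meaning.
\item A linear or multilinear map between grid functions or forms is \emph{local} if it is bounded in these maximum norms and its value at any place depends only on the arguments within distance $Ch$.
\end{enumerate}
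\end{definition}

Constants never depend on the grid. For example, $hD_0$ and $hD_1$ are local. A local map acting on grid functions has a local transpose. It is also bounded in $\|\cdot\|$ (or $L^2$) with respect to any one argument, the others being measured in $|\cdot|_\infty$.

The unknowns are a mass $m_i$ per cell (degree 2) and a velocity $V_e$ per edge (degree 1). As in \cite{TC12,ER}, the schemes have the form
\begin{align}
 \del_t m = -D_1F, \qquad \del_tV = -Q(q)F + D_1^\T B, \label{eq:scheme}\\
 B = \frac{\del E}{\del m},\qquad F = \frac{\del E}{\del V}, \qquad q = \frac{D_0^\T V + RSf}{Rm}. \nonumber
\end{align}
The energy $E(m,V)$ is a polynomial of degree at most three. The matrix $R$ maps cell integrals to vertex functions of degree 2, and the matrix $Q(q)$ depends linearly on $q$. The degrees of $F$, $B$, $q$ are $1$, $0$, $0$. Products and quotients of grid functions are taken entrywise, and the scheme is defined where $Rm>0$. Write $Q(q;F,G) = \la Q(q)F,G\ra$. The matrix $W = Q(1)$ is the \emph{Coriolis operator}.

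\begin{definition}
The scheme \eqref{eq:scheme} is \emph{explicit} if $R$, the map $(q,F)\mapsto Q(q)F$, and the first and second derivatives of $(B,F)$ at the state of rest $(S\bar\rho,0)$ are local. It is \emph{mimetic} if for all $q,\psi,F,G$
\begin{align}
 Q(q;F,G) &= -Q(q;G,F), \tag{M1}\\
 Q(1;F,D_0\psi) &= \la\psi,RD_1F\ra, \tag{M2}\\
 Q(q;F,D_0q) &= \tfrac12\la q^2,RD_1F\ra, \tag{M3}
\end{align}
and if the state of rest is a critical point of $E$ whose Hessian is positive definite and block diagonal, with blocks $E_{mm}$ and $E_{VV}$.
\end{definition}

These are the requirements collected in \cite{ER}. Their consequences are known, and are recalled for completeness. For $W$, conditions (M1) and (M2) read
\begin{align}
 W^\T=-W, \qquad D_0^\T W = RD_1, \qquad\text{and hence}\qquad WD_0 = -D_1^\T R^\T. \label{eq:WR}
\end{align}

\begin{theorem}\label{thm:props}
A mimetic scheme conserves $m$ and $(Rm)q$ in flux form. It conserves the energy $E$ and the potential enstrophy $\frac12\la Rm,q^2\ra$, and a uniform $q$ remains uniform. For constant $f$ and $\bar\rho$, its linearization about the state of rest has the stationary states
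\begin{align}
 V = E_{VV}^{-1}D_0\psi, \qquad m' = -\bar q\,E_{mm}^{-1}R^\T\psi, \label{eq:dgeo}
\end{align}
with $\psi$ an arbitrary vertex function, and the constants of motion $D_0^\T V - \bar qRm'$.
\end{theorem}

\begin{proof}
One has $\del_t((Rm)q) = -D_0^\T Q(q)F$. Energy conservation is (M1). The derivative of the enstrophy is $-Q(q;F,D_0q)+\frac12\la q^2,RD_1F\ra$, which vanishes by (M3). For a constant $c$, (M2) gives $\del_t((Rm)(q-c)) = -D_0^\T Q(q-c)F$, so $q=c$ persists. The linearization is
\[ \del_tm' = -D_1E_{VV}V, \qquad \del_tV = -\bar qWE_{VV}V + D_1^\T E_{mm}m', \]
and the last two claims follow from \eqref{eq:WR}.
\end{proof}

The two halves of \eqref{eq:WR} describe the left and the right kernel. The following observation adapts the stationarity-consistent terms of \cite{Bar} to energy conserving schemes.

\begin{lemma}\label{lem:corr}
If $(W,R)$ satisfies \eqref{eq:WR}, then so does
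\[ \big(W + XD_1 - D_1^\T X^\T,\; R + D_0^\T X\big) \]
for every matrix $X$ from cells to edges.
\end{lemma}

\begin{proof}
The added term is antisymmetric, and $D_0^\T D_1^\T=0$.
\end{proof}

To speak of accuracy, one has to say which velocity $V$ represents. Given a linear map $\Pi$ from $1$-forms to edge values, the \emph{truncation error} is the residual of \eqref{eq:scheme} at $(S\rho,\Pi u)$, where $(\rho,u)$ is smooth, $\rho>0$, and the time derivatives are given by \eqref{eq:forms}. The scheme is \emph{consistent} if this residual tends to zero in $|\cdot|_\infty$.

\begin{theorem}[Main result]\label{thm:main}
Let $p\ge1$ be an integer. On every grid with $h$ small enough there are an explicit mimetic scheme and a local linear map $\Pi$ with the following properties. Let $(\rho,u)$ be a smooth solution of \eqref{eq:forms} on $[0,T]$ with $\rho>0$, and let $z^* = (S\rho,\Pi u)$.
\begin{enumerate}[i)]
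\item The truncation error is $O(h^p)$. The values of $F$ and $q$ at $z^*$ are $Sw+O(h^p)$ and $S\mathsf q+O(h^p)$. Local linear maps recover $(\rho,u)$ from $z^*$ up to $O(h^p)$.
\item For constant $f$ and $\bar\rho$ and every smooth geostrophic state \eqref{eq:geo}, there is a stationary state \eqref{eq:dgeo} equal to $(S\rho',\Pi u)+O(h^p)$.
\item If $|u|^2<g\rho$ on $[0,T]\times\mathcal M$, then for small $h$ the numerical solution with data $z^*(0)$ exists on $[0,T]$ and equals $z^*+O(h^p)$.
\end{enumerate}
\end{theorem}

Part ii) is stationarity preservation in the sense of \cite{Bar}. No orthogonality, symmetry or optimization of the grid is assumed.

\section{Circulations along dual edges as unknowns}\label{sec:classical}

In this section the grid is the Voronoi grid of points $x_i$ in the plane, on a flat torus or on the round sphere. The dual edge $e^*$ is the geodesic between the points $x_i$ on the two sides of $e$. Its length $d_e$ is assumed to be at least $ch$. It leaves the cell whose counterclockwise boundary contains $e$ with positive sign. The dual cell $v^*$ is the Delaunay polygon belonging to $v$. The \emph{classical unknowns} are
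\[ m=S\rho, \qquad V=S^*u, \qquad\text{where}\quad (S^*u)_e = \int_{e^*}u . \]
Then $(D_0^\T V)_v=\int_{v^*}\dd u$. Thus $R$ should approximate $\int_{v^*}\rho$, and $WSw$ should approximate $S^*w$.

\subsection{A consistent Coriolis operator}

\begin{example}[The construction of \cite{TRSK,TC12}]
Let $\alpha_{iv}$ be weights on the vertices of each cell, with $\sum_v\alpha_{iv}=1$. Number the vertices of cell $i$ counterclockwise, and let $F_j$ be the outflow through the edge from $v_j$ to $v_{j+1}$. Define
\[ \la W_\alpha F,G\ra = \sum_i\sum_{j<k}\Big(\frac12-\sum_{j<l\le k}\alpha_{iv_l}\Big)(F_jG_k-F_kG_j). \]
For $G=D_0\psi$ the contribution of cell $i$ telescopes to
\[ (\alpha\psi)_i(D_1F)_i-\tfrac12\sum_jF_j(\psi_{v_j}+\psi_{v_{j+1}}). \]
The last sum cancels between neighbouring cells. So $(W_\alpha,\alpha^\T)$ satisfies \eqref{eq:WR}. \hfill$\lhd$
\end{example}

TRiSK takes $|i|\,\alpha_{iv}$ to be the signed area of the kite formed by $x_i$, $x_v$ and the midpoints of the two dual edges at $x_i$ that bound $v^*$. From now on $\alpha$ denotes these weights. They satisfy $\sum_i|i|\,\alpha_{iv}=|v^*|$, which makes $R=\alpha^\T$ consistent. In general they do not interpolate linear functions at $x_i$, which makes $W_\alpha$ inconsistent.

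Let $y_v$ be the position of $v$ in normal coordinates at $x_i$. Since $x_i$ lies inside its convex cell, there are weights $\beta_{iv}\ge0$ with $\sum_v\beta_{iv}=1$ and $\sum_v\beta_{iv}y_v=0$. Let $s_-<s_+$ be the signed distances of the endpoints of $e$ from the midpoint of $e^*$, and set
\[ \gamma_e = \frac{d_e^2}{4}(s_+-s_-)+\frac12(s_+^3-s_-^3), \qquad \Gamma=\operatorname{diag}\Big(\frac{\gamma_e}{d_e}\Big), \qquad A = \operatorname{diag}(|i|). \]
The number $\gamma_e$ does not depend on the orientation of $e$. Finally, let $\mathcal G=D_1^\T A^{-1}D_1$, which is minus the discrete gradient of the divergence.

\begin{theorem}\label{thm:voronoi}
The local matrices
\begin{align*}
 W = W_\alpha + W_\beta\Gamma\mathcal G + \mathcal G\Gamma W_\beta, \qquad R^\T = \alpha + A^{-1}D_1\Gamma D_1^\T\beta
\end{align*}
satisfy \eqref{eq:WR} and $R^\T1=1$. For smooth $w$ and $\rho$,
\[ WSw = S^*w+O(h), \qquad RS\rho = \Big(\int_{v^*}\rho\Big)_v+O(h). \]
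\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:corr} to $(W_\alpha,\alpha^\T)$ with $X=W_\beta\Gamma D_1^\T A^{-1}$. This gives $W$, $R$ and \eqref{eq:WR}. Locality follows from $\mathcal G_{ee'}=O(h^{-2})$ and $\Gamma_{ee}=O(h^2)$. Since $D_1^\T1=0$, one has $R^\T1=1$, and $R$ maps the cell areas to the dual areas. With locality this proves the estimate for $R$.

Consider a cell $i$ in the flat case. For each of its edges let $n$ be the outer normal, $\tau$ the counterclockwise tangent and $a=d_e/2$, and write $[\phi]=\phi(s_+)-\phi(s_-)$. The endpoints of the edge are $y=an+s_\pm\tau$, and the edge contributes $\pm as_\pm/2$ to their kites. Therefore
\[ |i|\sum_v\alpha_{iv}y_v = \frac12\sum_e\big(a^2[s]\,n+a[s^2]\,\tau\big). \]
The increments of $|y|^2y$ around the cell add up to zero, that is,
\[ \sum_e\big(a[s^2]\,n+[a^2s+s^3]\,\tau\big)=0 . \]
Rotation by a right angle gives $\sum_ea[s^2]\,\tau=\sum_e[a^2s+s^3]\,n$. Hence
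\begin{align}
 |i|\sum_v\alpha_{iv}y_v = \sum_e\gamma_e\,n. \label{eq:kite}
\end{align}
On the sphere, let $n$ be the direction of the dual edge at $x_i$ and $\tau$ its rotation by a right angle. The formulae for the endpoints and the areas then hold up to $O(h^3)$ and $O(h^4)$. So \eqref{eq:kite} holds up to $O(h^5)$.

Let $\psi$ be smooth. By \eqref{eq:kite},
\[ (\alpha S\psi)_i=\psi(x_i)+\frac1{|i|}\sum_e\gamma_e\,\del_n\psi(x_i)+O(h^2). \]
Also $(\beta S\psi)_i=\psi(x_i)+O(h^2)$. With $j$ the neighbour of $i$ across $e$, this gives
\[ (A^{-1}D_1\Gamma D_1^\T\beta S\psi)_i=\frac1{|i|}\sum_e\gamma_e\frac{(\beta S\psi)_i-(\beta S\psi)_j}{d_e}=-\frac1{|i|}\sum_e\gamma_e\,\del_n\psi(x_i)+O(h^2). \]
Thus $(R^\T S\psi)_i=\psi(x_i)+O(h^2)$. By \eqref{eq:WR}, $WS\dd\psi=-D_1^\T R^\T S\psi=S^*\dd\psi+O(h)$. Within the stencil of a given edge, any smooth $w$ equals $\dd\psi+O(h)$ with $\psi$ linear in normal coordinates. Locality of $W$ completes the proof.
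\end{proof}

The dual cells have area at least $c'h^2$, because their sides are at least $ch$ and their circumradius is at most $h$. So $q$ is now accurate to first order. The same holds for the energy conserving term $\frac12(\hat qW+W\hat q)F$ of \cite{RTKS}, where $\hat q$ is the edge average of $q$, whenever $F=Sw+O(h)$. The geostrophic states remain stationary.

\subsection{Limits of the classical unknowns}

The Fourier transform shows that the order of $W$ is limited even on a perfect grid.

\begin{theorem}\label{thm:hex}
On the regular hexagonal grid in the plane, no local, antisymmetric, translation invariant $W$ satisfies $WSw=S^*w+o(h^2)$ for all smooth $w$.
\end{theorem}

\begin{proof}
Take $w=\exp(\ii(x+y))\,\dd x$. There are three edges per period, with normals at the angles $\theta=0,\pi/3,2\pi/3$. The symbol of $W$ is a skew-Hermitian $3\times3$ matrix. Hence the sum of $(WSw)_e\overline{(Sw)_e}$ over these three edges is purely imaginary.

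Let $d$ and $l=d/\sqrt3$ be the lengths of $e^*$ and $e$. The two have the same midpoint, so $\sum_e(S^*w)_e\overline{(Sw)_e}$ is real. It equals
\begin{multline*}
 -\frac{dl}{2}\sum_\theta\sin2\theta\,\Big(1-\frac{d^2(1+\sin2\theta)+l^2(1-\sin2\theta)}{24}\Big)+O(h^6)\\
 =\frac{dl\,(d^2-l^2)}{32}+O(h^6).
\end{multline*}
This is of exact order $h^4$, whereas the assumed accuracy would make the two sums differ by $o(h^4)$.
\end{proof}

For the nonlinear scheme, a change of resolution rules out consistency altogether.

\begin{theorem}\label{thm:nogo}
Let $f=0$ and $\bar\rho=1$ on a flat torus. Let the points $x_i$ form a tensor product grid with spacing $h/2$ in the $y$-direction. In a fixed neighbourhood of the grid line $x=0$, let the spacing in the $x$-direction be $\Delta_-=h/4$ to the left and $\Delta_+=h/2$ to the right. Then no explicit scheme \eqref{eq:scheme} is consistent in the classical unknowns.
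\end{theorem}

\begin{proof}
Suppose that there is one, and consider data $\rho(x)$, $u=a(x)\dd x$. For these $q=0$, so $Q$ drops out. Let $E_{Vm}$ be the mixed second derivative of $E$ at the uniform flow $\rho=1$, $u=\dd x$. It is local. With $Y$ the period in $y$, define for functions of $x$
\[ N(a,\sigma)=\frac1Y\la S^*(a\,\dd x),E_{Vm}S\sigma\ra=\iint \kappa(x,x')\,a(x)\,\sigma(x')\,\dd x\,\dd x'. \]
By locality the kernel $\kappa$ is $O(1/h)$ and vanishes for $|x-x'|>Ch$. One can write
\[ N(a,\sigma)=\sum_e\phi_e\int_{e^*}a\,\dd x=\sum_i\lambda_i\int_i\sigma\,\dd x, \]
where the sums run over the one-dimensional grid. Here $\phi_e$ is the mean over $y$ of the flux density $E_{Vm}S\sigma$, and $\lambda_i$ is the mean over $y$ of $E_{Vm}^\T S^*(a\,\dd x)$.

The functions $F$ and $B$ are quadratic. Their derivatives are therefore exact central differences, and inherit consistency. Sum the mass equation over a column of cells, and average the velocity equation over a column of edges. This shows that $\phi_e-\sigma(x_e)$ and $\lambda_i-a(x_i)$ change by $o(h)$ from one index to the next, where $x_e$ is the midpoint of $e^*$.

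Fix $K\ge1$ and let $\varepsilon=Kh$. Let $\xi$ be a smooth periodic function that equals $1$ or $x$ near $x=0$. If $b$ is supported in $|x|\le\varepsilon$ and $\int b=0$, it follows that
\begin{align}
 N(b,\xi)=\int b\,\xi(X^*)+o(h)\|b\|_{L^1}, \qquad N(\xi,b)=\int b\,\xi(X)+o(h)\|b\|_{L^1}. \label{eq:twoways}
\end{align}
Here $X^*(x)$ is the midpoint of the dual interval that contains $x$, and $X(x)$ is the grid point nearest to $x$.

Choose a smooth odd function $\varphi_0$ supported in $[-1,1]$ with $\varphi_0'(0)=2$. Put $\varphi(x)=\varepsilon\varphi_0(x/\varepsilon)$, $a=\varphi-\frac12x\varphi'$ and $b=\frac12\varphi'$. Then $\int a=\int b=0$ and $b(0)=1$. The function
\[ a(x)+b(x)x'-a(x')-x\,b(x')=\varphi(x)-\varphi(x')-\tfrac12(x-x')\big(\varphi'(x)+\varphi'(x')\big) \]
is the error of the trapezoidal rule, and is $O(|x-x'|^3\varepsilon^{-2})$. Its integral against $\kappa$ is thus $O(h^2/K)$, with a constant independent of $K$. By \eqref{eq:twoways} the same integral is $\int b\,(X^*-X)+o(h^2)$.

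On a dual interval of length $\Delta$, the function $X^*-X$ equals $\Delta/2$ on the left half and $-\Delta/2$ on the right half. The interval therefore contributes $-\Delta^2/8$ times the increment of $b$ across it, up to $O(h^4\varepsilon^{-2})$. Summation yields
\[ \frac{3h^2}{128}=\frac{\Delta_+^2-\Delta_-^2}{8}=O(h^2/K)+o(h^2). \]
This is false if $K$ is large and $h\to0$.
\end{proof}

Thus Theorem \ref{thm:main} would be false with $\Pi=S^*$, already for $p=1$.

\section{Constructing schemes of arbitrary order}\label{sec:constr}

Throughout, $r=p+4$ and $h$ is small. The plan is to reconstruct smooth forms from grid functions in a way that commutes with $\dd$, and to define $\Pi$ as the adjoint of this reconstruction. The tools are partitions of unity \cite{MB}, positive quadrature on scattered points \cite{MNW}, and local commuting operators in the spirit of \cite{FW}. All that is needed is proved here.

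\subsection{Division by the discrete divergence}

For $\ell=Kh$ with $K\ge1$, choose a maximal $\ell$-separated set of points $y_a$. There is a smooth partition of unity $\chi_a\ge0$ with $\chi_a$ supported in the ball $B(y_a,2\ell)$, $\chi_a\ge c$ on $B(y_a,\ell)$ and $|\nabla^j\chi_a|\le C_j\ell^{-j}$. \emph{Polynomials at $a$} are functions or forms with polynomial coefficients in normal coordinates at $y_a$. For polynomials of bounded degree, equivalence of norms gives
\begin{align}
 \sup_{B(y_a,7\ell)}\big(|\xi|^2+\ell^2|\nabla\xi|^2\big)\le C\ell^{-2}\int\chi_a|\xi|^2. \label{eq:poly}
\end{align}
These constants do not depend on $K$, provided that $\ell$ is small.

The \emph{patch} of a ball of radius $O(h)$ is the union $U$ of the cells that meet it and of all cells that these enclose. It lies within distance $h$ of the ball. It is a connected planar complex with connected complement, so its first and second cohomology vanish. Only finitely many combinatorial types occur. Hence on $U$:
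\begin{enumerate}[i)]
\item every $F$ with $D_1F=0$ has the form $D_0\psi$;
\item $D_1$ has a right inverse $\sigma_U$ with bounded entries;
\item summation along a spanning tree is a matrix $\tau_U$ with bounded entries, and $\tau_UD_0\psi$ equals $\psi$ minus its value at the root.
\end{enumerate}

\begin{lemma}[Division]\label{lem:div}
Let $\Phi$ be a local linear map from edge functions to forms with $\Phi D_0=0$. Then $\Phi=\Phi'\,hD_1$ with $\Phi'$ local.
\end{lemma}

\begin{proof}
Let $U_a$ be a patch containing all edges on which $\Phi$ depends on the support of $\chi_a$. Set $\Phi'm=h^{-1}\sum_a\chi_a\Phi(\sigma_{U_a}m)$, extending by zero outside $U_a$. This map is local. On $U_a$, the function $F-\sigma_{U_a}D_1F$ has vanishing divergence, so it agrees there with some $D_0\psi$. Therefore $\chi_a\Phi(\sigma_{U_a}D_1F)=\chi_a\Phi F$. Summing over $a$ proves the claim.
\end{proof}

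\subsection{Commuting reconstructions}

\begin{theorem}\label{thm:lift}
There are local linear maps $L_0,L_1,L_2$ from vertex, edge and cell functions to smooth $0$-, $1$- and $2$-forms such that $L_01=1$,
\begin{align}
 \dd L_k=L_{k+1}D_k \quad (k=0,1), \qquad L_kS\eta=\eta+O(h^{r+1-k}) \label{eq:lift}
\end{align}
for smooth $k$-forms $\eta$. There are also weights $\omega_v\ge ch^2$ such that the adjoint, defined by $\la L_0^*\phi,\psi\ra=\int\phi\,L_0\psi$, satisfies for smooth $\phi$
\begin{align}
 (L_0^*\phi)_v=\omega_v\,\phi(x_v)+O(h^{r+3}). \label{eq:nodal}
\end{align}
\end{theorem}

\begin{proof}
The proof has three steps. The number $K$ is chosen large enough for the first two and is then fixed.

\emph{Step 1: $L_0$.} Distribute the area of each cell equally among its vertices. This gives weights $\nu_v$ comparable to $h^2$. For Lipschitz $\phi$ supported in $B(y_a,2\ell)$,
\[ \Big|\sum_v\nu_v\phi(x_v)-\int\phi\Big|\le Ch\ell^2\operatorname{Lip}\phi . \]
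Look for weights $\omega^a_v=\nu_v\chi_a(x_v)(1+\theta_a(x_v))$, with $\theta_a$ a polynomial of degree at most $2r$, such that
\begin{align}
 \sum_v\omega_v^a\,\xi(x_v)=\int\chi_a\xi \qquad\text{for all polynomials $\xi$ of degree at most $2r$.} \label{eq:quad}
\end{align}
This is a square linear system for $\theta_a$. By \eqref{eq:poly}, its quadratic form is at least $c\ell^2\sup|\theta_a|^2$ for large $K$. Its right-hand side is a functional bounded by $CK^{-1}\ell^2\sup|\xi|$. So it has a solution with $|\theta_a|\le\frac12$ on $B(y_a,2\ell)$. Put $\omega_v=\sum_a\omega_v^a\ge\nu_v/2$.

Let $P_a\psi$ be the least squares fit to the vertex function $\psi$, with weights $\omega^a_v$, by a polynomial of degree at most $r$. By \eqref{eq:quad} and \eqref{eq:poly}, $P_a$ is well defined and bounded. Define
\[ L_0\psi=\sum_a\chi_aP_a\psi . \]
Since $P_a$ reproduces polynomials, $L_01=1$. Taylor expansion shows that for smooth $\phi$ the $j$-th derivatives of $P_aS\phi-\phi$ (on the support of $\chi_a$) and of $L_0S\phi-\phi$ are $O(h^{r+1-j})$.

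For a polynomial $\xi$ of degree at most $r$, \eqref{eq:quad} and the normal equations give $\int\chi_a\xi P_a\psi=\sum_v\omega_v^a\xi(x_v)\psi_v$. Hence, for smooth $\phi$ and \emph{arbitrary} $\psi$,
\begin{align}
 \int\chi_a\,\phi\,P_a\psi=\sum_v\omega_v^a\,\phi(x_v)\,\psi_v+O(h^{r+3})\max|\psi|. \label{eq:moment}
\end{align}
This implies \eqref{eq:nodal}.

\emph{Step 2: $L_1$.} Let $U_a$ be the patch of $B(y_a,6\ell)$. On the support of $\chi_a$, the function $L_0\psi$ depends only on the vertices of $U_a$.

Given $F$, let $\xi\,\dd x\wedge\dd y$ be the polynomial $2$-form of degree at most $r$ whose cell integrals fit $D_1F$ on $U_a$ in the least squares sense. This fit is unique and bounded. Indeed, by \eqref{eq:poly}, $\xi$ differs from its coordinate average over any cell of $U_a$ by at most $CK^{-1}\sup_{U_a}|\xi|$. For large $K$ these averages therefore control $\sup_{U_a}|\xi|$. Set
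\[ \kappa_aF=\Big(\int_0^x\xi(x',y)\,\dd x'\Big)\dd y, \qquad \pi_aF=\tau_{U_a}(F-S\kappa_aF). \]
Then $|\kappa_aF|\le C|F|_\infty$ on $U_a$, and $|\pi_aF|\le Ch|F|_\infty$. Moreover
\begin{align}
 \kappa_aD_0\psi=0, \qquad \pi_aD_0\psi=\psi-\text{const}\quad\text{on }U_a. \label{eq:exact}
\end{align}

If $w$ is a polynomial $1$-form of degree at most $r+1$, then $\dd\kappa_aSw=\dd w$. So $w-\kappa_aSw=\dd\psi_a$ for a polynomial $\psi_a$ that vanishes at the root, and $\pi_aSw=S\psi_a$. For smooth $w$, apply this to the Taylor polynomial. One obtains a polynomial $\psi_a$, with coefficients bounded independently of $h$, such that on $U_a$
\begin{align}
 \pi_aSw=S\psi_a+O(h^{r+3}), \qquad \kappa_aSw=w-\dd\psi_a+O(h^{r+2}). \label{eq:pot}
\end{align}
The last error has first derivatives $O(h^{r+1})$. Define
\[ L_1F=\sum_a\chi_a\big(\dd L_0\pi_aF+\kappa_aF\big). \]
Both $L_1$ and $h\,\dd L_1$ are local. By \eqref{eq:exact}, $L_1D_0=\dd L_0$. By \eqref{eq:pot} and Step 1, $L_1Sw-w$ is $O(h^r)$ and its first derivatives are $O(h^{r-1})$.

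\emph{Step 3: $L_2$.} The map $h\,\dd L_1$ vanishes on the range of $D_0$. Lemma \ref{lem:div} gives a local $L_2$ with $\dd L_1=L_2D_1$. Near any point a smooth $2$-form $\eta$ equals $\dd w$ for some smooth $w$. By locality, $L_2S\eta=\dd L_1Sw=\eta+O(h^{r-1})$ there.
\end{proof}

Define $L_2^*$ by $\la L_2^*\phi,m\ra=\int\phi\,L_2m$, and define $\Pi$ and $R$ by
\begin{align*}
 \la\Pi u,G\ra=\int u\wedge L_1G, \qquad R=L_0^*L_2 .
\end{align*}
These maps are local, and $(\Pi u)_e$ is a weighted integral of $u$ near $e$. Stokes' theorem and \eqref{eq:lift} give
\begin{align}
 \Pi\,\dd\phi=-D_1^\T L_2^*\phi, \qquad D_0^\T\Pi u=L_0^*\dd u. \label{eq:dual}
\end{align}
So $\Pi u$ behaves like a circulation: gradients become differences between adjacent cells, and the discrete curl is an average of the vorticity.

\subsection{The flux of potential vorticity}

The form $\int L_0q\,L_1F\wedge L_1G$, modelled on \cite{MC}, satisfies (M1) and (M2). It violates (M3), because $L_0(q^2)\ne(L_0q)^2$. In \cite{MC} the analogous difficulty is avoided by computing $q$ from a global linear system. Here it is removed by a correction of the type in Lemma \ref{lem:corr}. Set
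\begin{align*}
 \Theta(q,G)=\sum_a\chi_a\Big(P_a(q\,\pi_aG)-P_aq\,P_a\pi_aG+(P_aq-L_0q)(P_a\pi_aG-L_0\pi_aG)\Big),\\
 Q(q;F,G)=\int L_0q\,L_1F\wedge L_1G+\frac12\int\Theta(q,G)\,L_2D_1F-\frac12\int\Theta(q,F)\,L_2D_1G .
\end{align*}
The maps $h^{-1}\Theta$ and $hL_2D_1$ are local, and hence so is $Q$.

\begin{theorem}\label{thm:Q}
$Q$ and $R$ satisfy \textup{(M1)--(M3)}. For smooth $\mathsf q$ and $w$,
\[ Q(S\mathsf q)Sw=\Pi(\mathsf qw)+O(h^r). \]
\end{theorem}

\begin{proof}
(M1) is evident. Since $\Theta(1,G)=0$,
\[ Q(1;F,D_0\psi)=\int L_1F\wedge\dd L_0\psi=\int L_0\psi\,L_2D_1F, \]
which is (M2). The summands of $\Theta$ do not change if a constant is added to $\pi_aG$. So by \eqref{eq:exact},
\[ \Theta(q,D_0q)=\sum_a\chi_a\big(P_a(q^2)-(P_aq)^2+(P_aq-L_0q)^2\big)=L_0(q^2)-(L_0q)^2 . \]
For $G=D_0q$, the first term of $Q$ is $\frac12\int(L_0q)^2L_2D_1F$ and the third vanishes. The total is $\frac12\int L_0(q^2)L_2D_1F$, which is (M3).

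For the accuracy, let $G$ equal $h$ on one edge and vanish elsewhere. It suffices to show that
\[ Q(S\mathsf q;Sw,G)=\int\mathsf qw\wedge L_1G+O(h^{r+2}). \]
All integrands are supported in a set of area $O(h^2)$. The first term of $Q$ gives the right-hand side by \eqref{eq:lift}. By \eqref{eq:pot}, $\Theta(S\mathsf q,Sw)=O(h^{r+1})$, so the third term is $O(h^{r+2})$.

In the second term $\psi=\pi_aG$ is not smooth, but it is $O(h)$. Replacing $L_2D_1Sw$ by $\phi=\dd w$, and $P_aS\mathsf q$ and $L_0S\mathsf q$ by $\mathsf q$, costs $O(h^{r+2})$. What remains is a bounded number of terms
\[ \frac12\int\chi_a\,\phi\,P_a(S\mathsf q\;\psi)-\frac12\int\chi_a\,\phi\,\mathsf q\,P_a\psi . \]
By \eqref{eq:moment}, both integrals equal $\sum_v\omega_v^a\phi(x_v)\mathsf q(x_v)\psi_v+O(h^{r+4})$.
\end{proof}

\subsection{The energy}

The velocity has to be recovered from $V$ without inverting a global matrix. The adjoint of the recovery must also be accurate, because it produces the mass flux. Approximate dual bases \cite{CHS} serve a related purpose for splines.

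\begin{lemma}\label{lem:Lbar}
There is a local linear map $\bar L$ from edge functions to bounded $1$-forms such that for smooth $u$ and $w$
\[ \bar L\Pi u=u+O(h^{r+1}), \qquad \bar L^*w=Sw+O(h^r), \]
where $\la V,\bar L^*w\ra=\int\bar LV\wedge w$.
\end{lemma}

\begin{proof}
Compare $w$ near a point with a form that has constant coefficients. Locality and \eqref{eq:lift} give
\[ |L_1Sw-w|\le Ch\,(\sup|w|+\sup|\nabla w|). \]
Take a second partition of unity $\chi'_b$ at a scale $\ell'=K'h$. For polynomial $1$-forms $u,\xi$ at $b$ of degree at most $r$, consider
\[ \la\Pi u,S(\chi_b'\,{\star\xi})\ra=\int u\wedge L_1S(\chi'_b\,{\star\xi}). \]
This bilinear form differs from $\int\chi_b'\,u\cdot\xi$ by at most $C\ell'^2\sup|u|\sup|\xi|/K'$. By \eqref{eq:poly} it is coercive for large $K'$, which is now fixed. Let $\Lambda_bV$ be the polynomial with
\[ \la\Pi\Lambda_bV-V,\,S(\chi'_b\,{\star\xi})\ra=0 \qquad\text{for all }\xi . \]
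Then $\Lambda_b\Pi$ reproduces polynomials. So $\Lambda=\sum_b\chi_b'\Lambda_b$ is local, and $\Lambda\Pi u=u+O(h^{r+1})$.

Next let $\tilde Sw=S\sum_a\chi_aw_a$, where $w_a$ is the $L^2(B(y_a,2\ell))$-projection of $w$ onto polynomial $1$-forms of degree at most $r$. For smooth $w$ one has $\tilde Sw=Sw+O(h^{r+1})$. The adjoint $Z$, defined by $\int ZV\wedge w=\la V,\tilde Sw\ra$, is local. Put
\[ \bar L=\Lambda+Z(1-\Pi\Lambda). \]
Then $\bar L\Pi u-u=(1-Z\Pi)(\Lambda\Pi u-u)=O(h^{r+1})$. Furthermore
\[ \int\bar LV\wedge w=\la V,\tilde Sw\ra+\int\Lambda V\wedge(w-L_1\tilde Sw), \]
and $w-L_1\tilde Sw=O(h^r)$.
\end{proof}

With $m'=m-S\bar\rho$ and any constant $\rho_0>0$, define
\begin{align*}
 E=\frac12\int L_2m\,|\bar LV|^2+\frac g2\int(L_2m')^2+\frac g2\|m'-SL_2m'\|^2+\frac{\rho_0}{2}\|V-\Pi\bar LV\|^2 .
\end{align*}
The last two terms are stabilizations of the kind used in mimetic finite differences \cite{BLS}. Differentiation gives
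\begin{align}
\begin{split}
 F&=\bar L^*\big(L_2m\;{\star\bar LV}\big)+\rho_0(1-\Pi\bar L)^\T(V-\Pi\bar LV),\\
 B&=L_2^*\big(\tfrac12|\bar LV|^2+gL_2m'\big)+gh^{-2}(1-SL_2)^\T(m'-SL_2m').
\end{split}\label{eq:FB}
\end{align}
The scheme is therefore explicit.

\begin{lemma}\label{lem:hess}
If $(\rho,u)$ is smooth and $|u|^2<g\rho$, then for small $h$ the Hessian of $E$ at $(S\rho,\Pi u)$ is bounded below by $c\|\cdot\|^2$.
\end{lemma}

\begin{proof}
Let $a=\bar L\delta V$ and $b=L_2\delta m$. The Hessian in the direction $(\delta m,\delta V)$ is
\[ \int\big(L_2S\rho\,|a|^2+2b\,\bar L\Pi u\cdot a+gb^2\big)+g\|\delta m-Sb\|^2+\rho_0\|\delta V-\Pi a\|^2 . \]
Since $L_2S\rho\to\rho$ and $\bar L\Pi u\to u$ uniformly, the integral is at least $c\int(|a|^2+b^2)$. The claim follows from $\|Sb\|\le C\|b\|_{L^2}$ and $\|\Pi a\|\le C\|a\|_{L^2}$.
\end{proof}

At rest $F$ and $B$ vanish and the Hessian is block diagonal. With Theorem \ref{thm:Q} and Lemma \ref{lem:hess}, the scheme is mimetic.

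\begin{proof}[Proof of Theorem \ref{thm:main}, i) and ii)]
A star marks quantities evaluated at $z^*$. The fields are recovered by $L_2m^*=\rho+O(h^{r-1})$ and $\bar LV^*=u+O(h^{r+1})$. In particular the stabilization terms in \eqref{eq:FB} are $O(h^{r-1})$. With Lemma \ref{lem:Lbar},
\[ F^*=Sw+O(h^{r-1}), \qquad B^*=L_2^*\mathsf B+O(h^{r-1}). \]
By \eqref{eq:dual} and \eqref{eq:nodal}, the denominator and the numerator of $q^*$ at $v$ are $\omega_v\rho(x_v)$ and $\omega_v(\dd u+f)(x_v)$, up to $O(h^{r+1})$. Hence
\begin{align}
 (Rm^*)_v\ge ch^2, \qquad q^*=S\mathsf q+O(h^{r-1}). \label{eq:qstar}
\end{align}
Applying $S$ and $\Pi$ to \eqref{eq:forms} gives $\del_tm^*=-D_1Sw$ and $\del_tV^*=-\Pi(\mathsf qw)+D_1^\T L_2^*\mathsf B$. By Theorem \ref{thm:Q},
\begin{align}
 \del_tm^*=-D_1F^*+\tau_m, \qquad \del_tV^*=-Q(q^*)F^*+D_1^\T B^*+\tau_V, \label{eq:resid}
\end{align}
with $\tau_m,\tau_V=O(h^{r-2})$. This proves i).

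For a geostrophic state \eqref{eq:geo}, the same estimates give
\begin{align*}
 E_{VV}\Pi u&=S\dd\psi+O(h^{r-1})=D_0S\psi+O(h^{r-1}),\\
 E_{mm}S\rho'&=-\bar qL_2^*\psi+O(h^{r-1})=-\bar qR^\T S\psi+O(h^{r-1}).
\end{align*}
By Lemma \ref{lem:hess}, the inverses of $E_{VV}$ and $E_{mm}$ are bounded in $\|\cdot\|$. So the state \eqref{eq:dgeo} belonging to $S\psi$ differs from $(S\rho',\Pi u)$ by $O(h^{r-1})$ in $\|\cdot\|$, and by $O(h^{r-2})$ in $|\cdot|_\infty$.
\end{proof}

\section{Convergence}\label{sec:conv}

The proof uses a relative energy \cite{Daf}. As in the energy--Casimir method \cite{HMRW}, the potential enstrophy is added to it.

\begin{proof}[Proof of Theorem \ref{thm:main}, iii)]
Let $z=(m,V)$ be the numerical solution and $\mu=Rm$. Write $\delta z=z-z^*$, $\delta q=q-q^*$, and so on. Define
\[ \mathcal E=E(z)-E(z^*)-\la\nabla E(z^*),\delta z\ra, \qquad \mathcal Z=\tfrac12\la\mu,\delta q^2\ra . \]
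Consider the time interval on which $|\delta z|_\infty\le\epsilon$, for a small fixed $\epsilon$. There, by Lemma \ref{lem:hess}, \eqref{eq:qstar} and locality,
\[ \mathcal E\ge c\|\delta z\|^2, \qquad \mathcal Z\ge c\|\delta q\|^2, \qquad \|\delta F\|+\|\delta B\|+\|\delta\mu\|\le C\|\delta z\| . \]
The quantities $F^*$ and $\del_tz^*$ are bounded in $|\cdot|_\infty$. So is $\del_tq^*$, because $D_0^\T\del_tV^*=L_0^*\dd\del_tu$ by \eqref{eq:dual}.

\emph{Energy.} Since $E$ is cubic,
\[ \frac{\dd\mathcal E}{\dd t}=\la\delta B,\del_t\delta m\ra+\la\delta F,\del_t\delta V\ra+\tfrac12\nabla^3E(\delta z,\delta z,\del_tz^*). \]
Insert \eqref{eq:scheme} and \eqref{eq:resid}. The terms with $D_1$ cancel, and $Q(q;\delta F,\delta F)=0$. The first two pairings therefore add up to
\[ -Q(\delta q;F^*,\delta F)-\la\delta B,\tau_m\ra-\la\delta F,\tau_V\ra . \]
Hence
\begin{align}
 \frac{\dd\mathcal E}{\dd t}\le C\|\delta z\|\big(\|\delta q\|+\|\delta z\|+h^{r-2}\big). \label{eq:en}
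\end{align}

\emph{Enstrophy.} Put $\mathcal A(F;q,\psi)=Q(q;F,D_0\psi)-\la q\psi,RD_1F\ra$. For every vertex function $\psi$,
\[ \la\psi,\mu\,\del_tq\ra=-\mathcal A(F;q,\psi), \qquad \la\psi,\mu^*\del_tq^*\ra=-\mathcal A(F^*;q^*,\psi)+\la\psi,\tau_q\ra, \]
where $\tau_q=D_0^\T\tau_V-q^*R\tau_m=O(h^{r-3})$. By (M3),
\[ \mathcal A(F;\delta q,\delta q)=-\tfrac12\la\delta q^2,RD_1F\ra=\tfrac12\la\delta q^2,\del_t\mu\ra . \]
This cancels the contribution of $\del_t\mu$ to the derivative of $\mathcal Z$, and leaves
\[ \frac{\dd\mathcal Z}{\dd t}=-\mathcal A(\delta F;q^*,\delta q)-\la\delta q,\,\tau_q+\delta\mu\,\del_tq^*\ra . \]
The form $h\mathcal A$ is local, and $\mathcal A(F;1,\psi)=0$ by (M2). In the coefficient of $\delta q_v$ one may therefore replace $q^*$ by $q^*-q^*_v$. By \eqref{eq:qstar} this difference is $O(h)$ within the stencil. Thus $|\mathcal A(\delta F;q^*,\delta q)|\le C\|\delta F\|\,\|\delta q\|$, and
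\begin{align}
 \frac{\dd\mathcal Z}{\dd t}\le C\|\delta q\|\big(\|\delta z\|+h^{r-3}\big). \label{eq:ens}
\end{align}

Both $\mathcal E$ and $\mathcal Z$ vanish initially. Gronwall's lemma applied to the sum of \eqref{eq:en} and \eqref{eq:ens} gives $\|\delta z\|+\|\delta q\|\le Ch^{r-3}$. Hence $|\delta z|_\infty\le Ch^{r-4}=Ch^p$. For small $h$ this is less than $\epsilon/2$. The solution therefore stays in the region where the scheme is defined and the estimates hold, up to time $T$.
\end{proof}

\section{Conclusions and outlook}

Stationary geostrophic states, conservation of energy and potential enstrophy, and the absence of linear solves are compatible with any order of accuracy on arbitrary quasi-uniform polygonal grids. What cannot be kept in general is the meaning of the velocity unknown as the circulation along a dual edge (Theorems \ref{thm:hex} and \ref{thm:nogo}). If that meaning is kept, the Coriolis operator and the potential vorticity can still be made consistent on Voronoi grids. Theorem \ref{thm:voronoi} does so with two additional terms built from matrices of the kind that TRiSK already uses.

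The results are theoretical, and no numerical experiments are reported. The stencils of section \ref{sec:constr} are bounded independently of the grid, but they are wide, and no attempt has been made to minimize them. Convergence has been proved for subcritical flow only, and the additional wave branches of non-quadrilateral C-grids are not removed. Finding the smallest stencils for first and second order, and extending the construction to the three-dimensional equations of the atmosphere, are natural next steps.

\end{document}
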